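\documentclass[12pt]{article}

\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, cite}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\imun}{\sqrt{-1}}
\newcommand{\res}{{\rm Res}}
\newcommand{\ext}{{\rm E}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{{\rm Id}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}

\title{A direct proof of the asymptotics of the optimal \\ holomorphic extensions of jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

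\noindent\textbf{Abstract.}
We give a short proof of Finski's asymptotic formula for the $L^2$-optimal extension of holomorphic jets along a submanifold, in high tensor powers of a positive line bundle.

More precisely, on manifolds of bounded geometry, we approximate the optimal extension operator by an explicit Gaussian one, compute its norm, and show that the error improves exactly for totally geodesic submanifolds. The analytic tools are H\"ormander's estimate, interior elliptic estimates, and the Cauchy--Pompeiu formula on normal discs. No Bergman kernel asymptotics, Toeplitz calculus or extension theorem is used.

The same argument recovers the asymptotic isometry between the ambient and the intrinsic norms on jets, with error $O(1/p)$.

\tableofcontents

\section{Introduction}\label{sect_intro}

The purpose of this article is to prove the main theorem of Finski \cite{FinJet}, in its full generality, without studying any Schwartz kernel.

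More precisely, let $X$ be a complex manifold of dimension $n$ and $Y \subset X$ a complex submanifold of dimension $m < n$. Neither has to be compact. Let $(L, h^L)$ be a positive line bundle and $(F, h^F)$ a Hermitian holomorphic vector bundle on $X$. The curvature of $L$ defines a K\"ahler metric by
\begin{equation}
	\omega := \frac{\imun}{2\pi} R^L, \qquad g^{TX} := \omega(\cdot, J \cdot).
\end{equation}
We write $g^{TY}$ for its restriction to $Y$. The normal bundle $N$ is the orthogonal complement of $TY$ in $TX|_Y$, with the projected connection $\nabla^N$. The second fundamental form is
\begin{equation}
	A := \nabla^{TX}|_Y - \nabla^{TY} \oplus \nabla^N.
\end{equation}
All $L^2$-norms in this introduction are taken with respect to fixed volume forms $dv_X$, $dv_Y$.

\textit{As in \cite{FinJet}, the data are of bounded geometry.} That is:
\begin{itemize}
	\item[(i)] the injectivity radii of $X$ and $Y$ are bounded below by a positive constant;
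	\item[(ii)] for some $r_\perp > 0$, the map $(y, Z) \mapsto \exp_y^X(Z)$ is a diffeomorphism from $\{ Z \in N : |Z| < r_\perp \}$ onto a neighborhood $U$ of $Y$;
	\item[(iii)] the tensors $R^{TX}$, $R^F$, $A$ and the functions $(dv_X / dv_{g^{TX}})^{\pm 1}$, $(dv_Y / dv_{g^{TY}})^{\pm 1}$ are bounded, and so are all their covariant derivatives.
\end{itemize}
We denote points of $U$ by $(y, Z)$ and put $\pr(y, Z) := y$. Parallel transport along $t \mapsto (y, tZ)$ identifies the fibers of $L$ and $F$ at $(y, Z)$ with those at $y$. The function $\kappa_N$ on $U$ is defined by $dv_X = \kappa_N \, dv_Y \wedge dv_N$, where $dv_N$ is the Euclidean volume on the fibers of $N$. On $Y$, it lies between two positive constants, and it equals $1$ if
\begin{equation}\label{eq_riem}
	dv_X = dv_{g^{TX}}, \qquad dv_Y = dv_{g^{TY}}.
\end{equation}

Let $\mathcal{J}_Y$ be the ideal sheaf of $Y$, and let $N^{1,0}$ carry the holomorphic structure of $T^{1,0}X|_Y / T^{1,0}Y$. For $k, p \in \nat$, we put $F_k := {\rm Sym}^k (N^{1,0})^* \otimes F|_Y$ and consider the spaces of holomorphic $L^2$-sections
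\begin{equation}
	H_k := H^0_{(2)}(X, L^p \otimes F \otimes \mathcal{J}_Y^k), \qquad G_k := H^0_{(2)}(Y, L^p \otimes F_k).
\end{equation}
For $f \in H_k$, the $k$-jet
\begin{equation}
	\res_{k,p} f := (\nabla^k f)|_Y
\end{equation}
is a holomorphic section of $L^p \otimes F_k$, because $\mathcal{J}_Y^k / \mathcal{J}_Y^{k+1} \simeq {\rm Sym}^k (N^{1,0})^*$. It vanishes if and only if $f \in H_{k+1}$.

Let $B^Y_{k,p}$ be the orthogonal projection from $L^2(Y, L^p \otimes F_k)$ onto $G_k$. The \textit{optimal extension} $\ext_{k,p} g$ of $g \in L^2(Y, L^p \otimes F_k)$ is the element of $H_k$ of least norm with $k$-jet $B^Y_{k,p} g$. Its existence for large $p$ is part of the theorem below.

Fix a smooth function $\rho : \real_+ \to [0,1]$ which equals $1$ on $[0, \frac14]$ and $0$ on $[\frac12, \infty)$. The \textit{Gaussian extension} of $g$ is zero outside $U$, and on $U$ it is
\begin{equation}\label{eq_ext0}
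	(\ext^0_{k,p} g)(y, Z) := \rho \Big( \frac{|Z|}{r_\perp} \Big) \cdot \frac{1}{k!} (B^Y_{k,p} g)(y) \cdot Z^{\otimes k} \cdot \exp \Big( - p \frac{\pi}{2} |Z|^2 \Big).
\end{equation}
Finally, we set
\begin{equation}
	c_{k,p} := \big( k! \cdot (2\pi)^k \cdot p^{n-m+k} \big)^{-\frac12}.
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{FinJet}}]\label{thm_main}
	Let $k \in \nat$. There are $C > 0$, $p_1 \in \nat^*$ such that for $p \geq p_1$ the map $\res_{k,p} : H_k \to G_k$ is well defined, bounded and onto, and, in the operator norm,
	\begin{equation}\label{eq_main}
		\big\| \ext_{k,p} - \ext^0_{k,p} \big\| \leq C p^{-\frac{n-m+k+1}{2}}.
	\end{equation}
	As $p \to \infty$, we have
	\begin{equation}\label{eq_norm}
		\big\| \ext^0_{k,p} \big\| \sim c_{k,p} \cdot \sup_{y \in Y} \kappa_N^{\frac12}(y).
	\end{equation}
	Under (\ref{eq_riem}), the rate in (\ref{eq_main}) can be improved if and only if $Y$ is totally geodesic. In fact, for $p \geq p_1$,
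	\begin{align}
		\big\| \ext_{k,p} - \ext^0_{k,p} \big\| &\leq C p^{-\frac{n-m+k+2}{2}} && \text{if } A \equiv 0, \label{eq_better} \\
		\big\| \ext_{k,p} - \ext^0_{k,p} \big\| &\geq C^{-1} p^{-\frac{n-m+k+1}{2}} && \text{if } A \not\equiv 0. \label{eq_sharp}
	\end{align}
\end{thm}

\begin{rem}
	a) The case $k = 0$ goes back to \cite[Theorem 1.1]{FinOT}.

	b) The factor $1/k!$ in (\ref{eq_ext0}) is forced by the identity $(\nabla^k \ext^0_{k,p} g)|_Y = g$, $g \in G_k$. It is not displayed in the definition in \cite{FinJet}, but both this identity and the computation of the norm there use it.
\end{rem}

The second result compares two norms on jets. By Theorem \ref{thm_main}, for large $p$, each class in $H_0 / H_{k+1}$ has a unique representative of the form $\sum_{l=0}^k \ext_{l,p} g_l$ with $g_l \in G_l$.

\begin{thm}[{\cite[Theorem 1.3]{FinJet}}]\label{thm_isom}
	Assume (\ref{eq_riem}) and let $k \in \nat$. Then, uniformly in $g_l \in G_l$, the quotient $L^2$-norm satisfies
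	\begin{equation}
		\Big\| \sum_{l=0}^k \ext_{l,p} g_l \Big\|^2_{H_0 / H_{k+1}} = \big( 1 + O(p^{-1}) \big) \sum_{l=0}^k c_{l,p}^2 \, \| g_l \|^2_{L^2(Y)}.
	\end{equation}
\end{thm}

Let us compare our argument with the earlier ones. The only previous proofs known to us are those of \cite{FinJet} and, for $k = 0$, of \cite{FinOT}. They start from an extension theorem of Ohsawa--Takegoshi type \cite{OT}, proved with singular weights. They then expand the Schwartz kernel of $\ext_{k,p}$, using the off-diagonal expansion of the Bergman kernel of Dai--Liu--Ma \cite{DLM} and its exponential decay, due to Ma--Marinescu \cite{MM}. The proof in \cite{FinJet} also needs the calculus of Toeplitz operators from \cite{FinToepl}. That route gives pointwise information on kernels, such as \cite[Theorem 1.5]{FinJet}, which we do not reprove. For the extension of jets with a fixed line bundle, see Popovici \cite{Pop}, Hosono \cite{Hos} and McNeal--Varolin \cite{MV}.

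We observe instead that the Gaussian extension is, up to a normalization and a small error, \textit{the adjoint of the jet map}. Indeed, pairing a holomorphic section with a Gaussian extension picks out one Fourier coefficient on each normal circle, and the Cauchy--Pompeiu formula identifies that coefficient with the jet. Since the Gaussian extension is also almost isometric and almost holomorphic, a few lines of Hilbert space algebra give both the existence and the asymptotics of $\ext_{k,p}$.

Several ingredients are borrowed. The operator $\ext^0_{k,p}$ and the idea of estimating its $\dbar$ are Finski's \cite{FinOT, FinJet}, after Bismut--Lebeau \cite{BL}. Lemma \ref{lem_conn} is a variant of the expansion in \cite[Theorem 4.3]{FinOT}. The induction on $k$ also comes from \cite{FinJet}, and the operator $R_k R_k^*$ below is the ``multiplicative defect'' of \cite{FinToepl, FinJet}. Combining an approximate reproducing property with H\"ormander's estimate is the method of Tian \cite{Tian} and Berman--Berndtsson--Sj\"ostrand \cite{BBS} at a point. Sun \cite{Sun} applied peak sections, together with an extension theorem, to sections vanishing along a submanifold. Working in the metric $p g^{TX}$ follows Donaldson \cite{Don}. What we add is the reproducing estimate along the whole of $Y$, Theorem \ref{thm_three}.c), and the deduction of Theorems \ref{thm_main} and \ref{thm_isom} from it.

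The plan is as follows. In Section \ref{sect_geom}, we rescale the metric and compute the connection near $Y$. In Section \ref{sect_gauss}, we prove three estimates on the Gaussian extension. In Section \ref{sect_asymp}, we deduce the two theorems.

\medskip
\noindent\textbf{Notations.}
Symmetric tensors carry the norm of the full tensor product. Thus, in linear complex coordinates $z$ with $|Z|^2 = \sum |z_i|^2$, and for $|\beta| = k$, we have $dz^{\odot \beta} \cdot Z^{\otimes k} = z^\beta$ and $|dz^{\odot \beta}|^2 = 2^k \beta! / k!$. Complex numbers act on $N$ through $J$. The letter $\nabla$ stands for the connections induced by the Chern and Levi-Civita connections. The constants $C$, and those in $O(\cdot)$, may depend on the geometric data and on the orders of the jets, but not on $p$, on the points or on the sections. We always take $p$ large.

\section{Rescaled geometry near the submanifold}\label{sect_geom}

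This section collects the geometric input. In Section \ref{sect_resc}, we remove the powers of $p$ by a change of scale and recall two classical estimates. In Section \ref{sect_conn}, we compare the connection on $L^p \otimes F$ with a model connection on $N$.

\subsection{Change of scale and two classical estimates}\label{sect_resc}

Put $\eps := p^{-1/2}$. \textit{From now on, lengths, balls and norms of tensors refer to the metric $p g^{TX}$.} On tangent vectors, $\scal{\cdot}{\cdot}$ denotes this metric, extended complex bilinearly. Connections and geodesics are not affected. We now have $U = \{ \eps |Z| < r_\perp \}$ and
\begin{equation}\label{eq_curv}
	R^{L^p}(V, V') = -2\pi \imun \scal{JV}{V'}, \qquad |R^{TX}| + |R^F| \leq C \eps^2, \qquad |A| \leq C \eps.
\end{equation}
We use the measures $dx := p^n dv_X$ on $X$ and $dy := p^m \kappa_N|_Y \, dv_Y$ on $Y$. They are uniformly comparable to the Riemannian measures of the rescaled metrics. If $dZ$ is the rescaled Euclidean measure on $N_y$, then on $U$
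\begin{equation}
	dx = \kappa \, dy \, dZ, \qquad \kappa(y, Z) := \kappa_N(y, Z) / \kappa_N(y, 0).
\end{equation}
For a section $s$ over $X$, we write $\| s \|^2 := \int_X |s|^2 dx$.

\begin{prop}\label{prop_classical}
	a) If $s$ is a smooth $L^2$-section of $L^p \otimes F$ with $\dbar s \in L^2$, its distance to $H_0$ is at most $C \| \dbar s \|$.

	b) For $j \in \nat$, there is $C > 0$ such that every holomorphic section $f$ of $L^p \otimes F$ satisfies
	\begin{equation}\label{eq_ell}
		|\nabla^j f(x_0)|^2 \leq C \int_{B^X(x_0, 1)} |f|^2 dx, \qquad x_0 \in X.
	\end{equation}
\end{prop}
\begin{proof}
	a) We use H\"ormander's theorem \cite{Hor} in the form of \cite[Th\'eor\`eme 4.1]{Dem}. Let $(M, \omega_M)$ be a complete K\"ahler manifold, and let $E$ be a Hermitian holomorphic bundle with $\imun R^{E \otimes K_M^*} \geq \omega_M \otimes \Id$ in the sense of Nakano. Then every $\dbar$-closed $E$-valued $(0,1)$-form $\alpha \in L^2$ equals $\dbar u$ for some $u$ with $\| u \|_{L^2} \leq \| \alpha \|_{L^2}$. By (i), $X$ is complete, and by (\ref{eq_curv}), the curvature condition holds for $\omega_M = p\omega$ and $E = L^p \otimes F$. Take $\alpha = \dbar s$; then $s - u \in H_0$.

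	b) The curvatures of $p g^{TX}$ and $L^p \otimes F$ are bounded with all their derivatives, uniformly in $p$, and the injectivity radius exceeds $2$. Hence, in geodesic coordinates and radially parallel frames on $B^X(x_0, 1)$, the coefficients of the metric, of its inverse and of the connections are bounded in each $\mathscr{C}^l$, uniformly in $x_0$ and $p$, see \cite{Eich}. So (\ref{eq_ell}) is the interior estimate for the uniformly elliptic equation $\dbar^* \dbar f = 0$.
\end{proof}

In particular, the subspaces $H_k$ are closed. The connection $\nabla^N$ induces the Chern connection of $N^{1,0}$. By the Gauss and Ricci equations, $Y$ and $F_k$ have bounded geometry. So Proposition \ref{prop_classical} also holds on $Y$ for $L^p \otimes F_k$. Integrating (\ref{eq_ell}) over $Y$, where unit balls have bounded volume, we get
\begin{equation}\label{eq_grad}
	\int_Y |\nabla g|^2 dy \leq C \int_Y |g|^2 dy, \qquad g \in G_k.
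\end{equation}

\subsection{The connection in the tubular neighborhood}\label{sect_conn}

Fix $(y, Z) \in U$. We identify the tangent spaces of $X$ along $t \mapsto (y, tZ)$ with $T_y X$ by parallel transport, which preserves the metric and $J$. Write $V \in T_y X$ as $V_Y + V_N \in T_y Y \oplus N_y$, and put
\[
	A_Z V := A(V_Y) Z \in T_y Y.
\]
For $V, V' \in T_y Y$, we have $\scal{A_Z V}{V'} = - \scal{Z}{A(V) V'}$. The form $A(V) V'$ is symmetric, and it is complex bilinear because $J$ is parallel. Therefore
\begin{equation}\label{eq_anti}
	A_Z J = - J A_Z.
\end{equation}
Thus $A_Z$ has trace zero and maps $(0,1)$-vectors to $(1,0)$-vectors.

Let $\tilde{V}$ be the tangent vector to the total space of $N$ at $(y, Z)$ with vertical part $V_N$ and with $\nabla^N$-horizontal part $V_Y$. Let $\Phi V \in T_y X$ be its image under the differential of the normal exponential map. On sections of $\pr^*(L^p \otimes F)$ over $N$, we define the \textit{model connection}
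\begin{equation}
	\nabla^0_V := (\pr^* \nabla)_{\tilde{V}} - \pi \imun \scal{JZ}{V}.
\end{equation}
Everything is extended complex linearly in $V$. If $V$ is normal and of type $(0,1)$, then $- \imun \scal{JZ}{V} = \scal{Z}{V}$. Denoting by $\partial_V$ the ordinary derivative in the fiber $N_y$, we obtain
\begin{equation}\label{eq_vert}
	\nabla^0_V s = e^{-\frac{\pi}{2} |Z|^2} \, \partial_V \big( e^{\frac{\pi}{2} |Z|^2} s \big), \qquad V \in N^{0,1}_y.
\end{equation}

\begin{lem}\label{lem_conn}
	On $U$, we have $\nabla_{\Phi V} = \nabla^0_V + \Theta(V)$, where $\Theta(V)$ is an endomorphism depending linearly on $V$, and
	\begin{equation}\label{eq_conn}
		|\Phi - \Id - A_Z| \leq C \eps^2 |Z|^2, \qquad |\Theta| \leq C \eps^2 \big( |Z| + |Z|^3 \big).
	\end{equation}
\end{lem}
\begin{proof}
	Let $V$ be a real unit vector, and let $u \mapsto (y_u, Z_u)$ be a curve in $N$ with velocity $\tilde{V}$ at $u = 0$. The variation field $\xi(t)$ of the geodesics $t \mapsto (y_u, t Z_u)$ is a Jacobi field, with
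	\[
		\xi(0) = V_Y, \qquad \xi'(0) = V_N + A_Z V, \qquad \xi(1) = \Phi V.
	\]
	By (\ref{eq_curv}), $|\xi''| \leq C \eps^2 |Z|^2 |\xi|$. As $\eps |Z| < r_\perp$, Gronwall's lemma gives $|\xi| \leq C$ on $[0,1]$, and then
	\begin{equation}\label{eq_jacobi}
		\xi(t) = V_Y + t (V_N + A_Z V) + O(\eps^2 |Z|^2).
	\end{equation}
	Taking $t = 1$ proves the first bound.

	A section $e(u,t)$ of $L^p \otimes F$ which is parallel in $t$ satisfies $\nabla_t \nabla_u e = R^{L^p \otimes F}(Z, \xi) e$ at $u = 0$. Integration in $t$ yields
	\[
		\nabla_{\Phi V} = (\pr^* \nabla)_{\tilde{V}} + \int_0^1 R^{L^p \otimes F}(Z, \xi(t)) \, dt.
	\]
	The curvature of $F$ contributes $O(\eps^2 |Z|)$. Since $JZ$ is orthogonal to $T_y Y$, (\ref{eq_jacobi}) gives $\scal{JZ}{\xi(t)} = t \scal{JZ}{V} + O(\eps^2 |Z|^3)$. So, by (\ref{eq_curv}), the curvature of $L^p$ contributes $- \pi \imun \scal{JZ}{V} + O(\eps^2 |Z|^3)$.
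\end{proof}

We record three consequences. It is convenient to use two error parameters,
\begin{equation}
	\eta := \begin{cases} \eps^2 & \text{if (\ref{eq_riem}) holds}, \\ \eps & \text{otherwise}, \end{cases}
	\qquad
	\delta := \begin{cases} \eps^2 & \text{if (\ref{eq_riem}) holds and } A \equiv 0, \\ \eps & \text{otherwise}. \end{cases}
\end{equation}
In all cases, $\delta^2 \leq \eps^2 \leq \eta \leq \delta$.

First, $\kappa = \det \Phi$ under (\ref{eq_riem}). In general, $\kappa = (1 + O(\eps |Z|)) \det \Phi$ by (iii). As $A_Z$ has trace zero, $\det \Phi = 1 + O(\eps^2 |Z|^2)$. So $\kappa$ is bounded on $U$, and $|\kappa - 1| \leq C \eta (1 + |Z|)^2$.

Second, since $\kappa$ is bounded, decreasing $r_\perp$ in (\ref{eq_ext0}) changes $\ext^0_{k,p}$ by $O(e^{-cp})$ in norm, for some $c > 0$. By (\ref{eq_conn}), we may therefore assume that $|\Phi - \Id| \leq \frac12$ on $U$. Then a path of length at most $1$ in $U$ changes $|Z|$ by at most $2$, and its projection to $Y$ has length at most $2$. Since $Y$ is complete, it follows that
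\begin{equation}\label{eq_ball}
	B^X \big( (y, Z), 1 \big) \subset U \cap \pr^{-1} \big( B^Y(y, 2) \big) \qquad \text{if } \eps |Z| \leq r_\perp / 2.
\end{equation}

Third, let $\chi := \rho(\eps |Z| / r_\perp)$. We regard it as a smooth function both on $N$ and on $X$. It equals $1$ unless $\eps |Z| \geq r_\perp / 4$. Hence, on the whole of $N$,
\begin{equation}\label{eq_cut}
	|d\chi| \leq C \eps^2 |Z|, \qquad |\chi - 1| + \chi |\kappa - 1| + |\chi^2 \kappa - 1| \leq C \eta (1 + |Z|)^2.
\end{equation}

\section{Three estimates on the Gaussian extension}\label{sect_gauss}

We show here that the Gaussian extension is almost isometric, almost holomorphic, and almost adjoint to the jet map. The first two properties are proved in Section \ref{sect_ab}, and the third in Section \ref{sect_c}.

For a section $g$ of $L^p \otimes F_k$ over $Y$, we put
\begin{equation}
	\hat{g}(y, Z) := \frac{1}{k!} \, g(y) \cdot Z^{\otimes k} \, e^{-\frac{\pi}{2} |Z|^2}, \qquad (y, Z) \in N.
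\end{equation}
From now on, $G_k$ carries the norm of $\hat{g}$ in $L^2(N, dy \, dZ)$. The monomials $z^\beta$ are orthogonal for the weight $e^{-\pi |Z|^2}$ and have squared norm $\beta! / \pi^{|\beta|}$. So
\begin{equation}\label{eq_dict}
	\| g \|^2 = \frac{1}{k! \, (2\pi)^k} \int_Y |g|^2 dy = p^n c_{k,p}^2 \, \big\| \kappa_N^{\frac12} g \big\|^2_{L^2(Y)}, \qquad \| s \|^2 = p^n \| s \|^2_{L^2(X)}.
\end{equation}
Here and below, the subscripts $L^2(X)$ and $L^2(Y)$ refer to the unscaled norms of the introduction. By the Cauchy--Schwarz inequality, for fixed $q \in \nat$ and any function $b \geq 0$ on $Y$,
\begin{equation}\label{eq_cs}
	\int_N (1 + |Z|)^q \, b(y) \, |\hat{g}(y, Z)| \, dy \, dZ \leq C \Big( \int_Y b^2 dy \Big)^{\frac12} \| g \|.
\end{equation}

Let $P_k$ be the orthogonal projection of $L^2(X, L^p \otimes F)$ onto $H_k$. We define
\begin{equation}
	S_k g := \chi \hat{g} \quad (g \in G_k), \qquad R_k := \res_{k,p} \circ P_k.
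\end{equation}
Thus $S_k$ is the restriction of $\ext^0_{k,p}$ to $G_k$.

\begin{thm}\label{thm_three}
	For all $j, k \in \nat$, the following holds in the operator norms given by (\ref{eq_dict}).

	a) $S_k^* S_k = \Id + O(\eta)$, and $S_j^* S_k = O(\eta)$ for $j \neq k$.

	b) $(\Id - P_0) S_k = O(\delta)$.

	c) $R_k$ is a bounded operator with values in $G_k$, and $R_k^* = P_k S_k + O(\eta)$.
\end{thm}

\subsection{Almost isometry and almost holomorphy}\label{sect_ab}

\begin{proof}[Proof of Theorem \ref{thm_three}.a)]
	For $g \in G_k$, we have
	\begin{equation}\label{eq_rot}
		\hat{g}(y, e^{\imun \theta} Z) = e^{\imun k \theta} \hat{g}(y, Z).
	\end{equation}
	So, for $g' \in G_j$, the integral $\int_N \scal{\hat{g}'}{\hat{g}}_h \, dy \, dZ$ vanishes if $j \neq k$. If $j = k$, it is the scalar product of $g'$ and $g$. The scalar product of $S_j g'$ and $S_k g$ is the same integral with the weight $\chi^2 \kappa$. By (\ref{eq_cut}) and (\ref{eq_cs}), the two differ by $O(\eta) \| g' \| \| g \|$.
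\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_three}.b)]
	Let $g \in G_k$. For $V$ tangent to $Y$, we have $\nabla^0_V \hat{g} = \widehat{\nabla_V g}$ and $d\chi(\tilde{V}) = 0$, because $\nabla^N$ preserves $|Z|$. For $V$ normal of type $(0,1)$, (\ref{eq_vert}) gives $\nabla^0_V \hat{g} = 0$. As $g$ is holomorphic, $\nabla^0_V \hat{g} = 0$ for every $V$ of type $(0,1)$.

	Put $s := S_k g$ and
	\[
		w(y, Z) := (1 + |Z|)^{k+4} e^{-\frac{\pi}{2} |Z|^2} \big( |g(y)| + |\nabla g(y)| \big).
	\]
	Then $(1 + |Z|)^3 (|s| + |\nabla^0 s|) \leq C w$. By (\ref{eq_grad}), the $L^2$-norm of $w$ on $N$ is at most $C \| g \|$. Lemma \ref{lem_conn} gives
	\[
		\nabla_V s = \nabla^0_{\Phi^{-1} V} s + \Theta(\Phi^{-1} V) s, \qquad \Phi^{-1} = \Id - A_Z + O(\eps^2 |Z|^2).
	\]
	Together with the bound on $d\chi$ in (\ref{eq_cut}), this shows that
	\begin{equation}\label{eq_dbar}
		\big| \nabla_V S_k g + \chi \nabla^0_{A_Z V} \hat{g} \big| \leq C \eps^2 w |V| \qquad \text{for } V \text{ of type } (0,1).
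	\end{equation}
	The term $\nabla^0_{A_Z V} \hat{g}$ is bounded by $C \eps w |V|$, and it vanishes if $A \equiv 0$. Hence $\| \dbar S_k g \| \leq C \delta \| g \|$, and Proposition \ref{prop_classical}.a) concludes the proof.
\end{proof}

\subsection{The reproducing property}\label{sect_c}

\begin{proof}[Proof of Theorem \ref{thm_three}.c)]
	Let $f \in H_k$. We control all errors by the maximal function
	\[
		M(y) := \sup_{\eps |Z| \leq r_\perp / 2} \ \sum_{j=0}^{k+1} |\nabla^j f(y, Z)|.
	\]
	By (\ref{eq_ell}) and (\ref{eq_ball}), $M(y)^2$ is at most $C$ times the integral of $|f|^2$ over $U \cap \pr^{-1}(B^Y(y, 2))$. Balls of radius $2$ in $Y$ have bounded volume, so Fubini's theorem gives
	\begin{equation}\label{eq_max}
		\int_Y M^2 dy \leq C \| f \|^2.
	\end{equation}
	Since $|R_k f| \leq M$, the operator $R_k$ is bounded with values in $G_k$.

	Now let $\eps |Z| \leq r_\perp / 2$. The derivatives of $f$ of order less than $k$ vanish on $Y$. Taylor's formula along $t \mapsto (y, tZ)$ gives $|f| \leq |Z|^k M$ and $|\nabla f| \leq |Z|^{\max(k-1, 0)} M$. If $V$ is normal of type $(0,1)$, then $\nabla_V f = 0$ and $A_Z V = 0$. So Lemma \ref{lem_conn} yields
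	\begin{equation}\label{eq_vert_f}
		|\nabla^0_V f| = \big| \nabla_{\Phi V - V} f - \Theta(V) f \big| \leq C \eps^2 |Z|^{k+1} (1 + |Z|)^2 M(y) |V|.
	\end{equation}

	Fix $(y, Z)$ and consider, on the punctured closed unit disc, the function
	\[
		\psi(\zeta) := \zeta^{-k} \, e^{\frac{\pi}{2} |\zeta Z|^2} f(y, \zeta Z) \in (L^p \otimes F)_y.
	\]
	By Taylor's formula, it extends continuously to $0$, with $\psi(0) = \frac{1}{k!} (R_k f)(y) \cdot Z^{\otimes k}$. We apply (\ref{eq_vert}) and (\ref{eq_vert_f}) at the point $(y, \zeta Z)$ with $V = \frac12 (Z + \imun JZ)$. The factor $|\zeta Z|^{k+1}$ absorbs $\zeta^{-k}$, and we obtain
	\[
		|\partial \psi / \partial \overline{\zeta}| \leq C \eps^2 (1 + |Z|)^{k+4} e^{\frac{\pi}{2} |Z|^2} M(y).
	\]
	Let $\lambda$ be the Lebesgue measure on $\comp$. Stokes' theorem on the annuli $r < |\zeta| < 1$, with $r \to 0$, gives the Cauchy--Pompeiu formula
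	\[
		\frac{1}{2\pi} \int_0^{2\pi} \psi(e^{\imun \theta}) \, d\theta - \psi(0) = \frac{1}{\pi} \int_{|\zeta| < 1} \frac{\partial \psi}{\partial \overline{\zeta}} \, \frac{d\lambda(\zeta)}{\zeta}.
	\]
	Its right-hand side is at most $2 \sup |\partial \psi / \partial \overline{\zeta}|$ in norm. Multiplying by $e^{-\frac{\pi}{2} |Z|^2}$, we find that the Fourier coefficient $f_k(y, Z) := \frac{1}{2\pi} \int_0^{2\pi} e^{- \imun k \theta} f(y, e^{\imun \theta} Z) \, d\theta$ satisfies
	\begin{equation}\label{eq_fourier}
		\big| f_k(y, Z) - \widehat{R_k f}(y, Z) \big| \leq C \eps^2 (1 + |Z|)^{k+4} M(y).
	\end{equation}

	Finally, let $g \in G_k$. Write $\approx$ for equality up to $O(\eta) \| f \| \| g \|$, and take all integrals with respect to $dy \, dZ$. Then
	\begin{align*}
		\scal{f}{S_k g} = \int_N \chi \kappa \scal{f}{\hat{g}}_h
		&\approx \int_N \chi \scal{f}{\hat{g}}_h
		= \int_N \chi \scal{f_k}{\hat{g}}_h \\
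		&\approx \int_N \chi \scal{\widehat{R_k f}}{\hat{g}}_h
		\approx \int_N \scal{\widehat{R_k f}}{\hat{g}}_h
		= \scal{R_k f}{g}.
	\end{align*}
	The equality at the end of the first line follows from (\ref{eq_rot}) by averaging over rotations. The three approximations come from (\ref{eq_cut}), (\ref{eq_fourier}) and (\ref{eq_cut}), respectively. Each error is bounded by (\ref{eq_cs}) with $b = M$, and by (\ref{eq_max}). As $f \in H_k$ is arbitrary and $R_k = R_k P_k$, this means that $R_k^* = P_k S_k + O(\eta)$.
\end{proof}

\section{Asymptotics of the optimal extension}\label{sect_asymp}

We now deduce the results of the introduction. Section \ref{sect_ind} contains the upper bounds and Theorem \ref{thm_isom}. In Section \ref{sect_peak}, we get the two remaining assertions by testing on peak sections.

\subsection{From the three estimates to the extension operator}\label{sect_ind}

Let $E_k$ denote the restriction of $\ext_{k,p}$ to $G_k$.

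\begin{thm}\label{thm_resc}
	For every $k \in \nat$ and large $p$, the operator $R_k$ is onto, and
	\begin{equation}\label{eq_resc}
		E_k = S_k + O(\delta), \qquad E_k^* E_k = \Id + O(\eta).
	\end{equation}
\end{thm}
\begin{proof}
	We argue by induction on $k$, with the hypothesis
	\begin{equation}\label{eq_ind}
		(\Id - P_k) S_l = O(\delta) \qquad \text{for each } l \geq k.
	\end{equation}
	For $k = 0$, this is Theorem \ref{thm_three}.b). Assume that it holds for some $k$. By Theorem \ref{thm_three}.a) and c), we have $S_k = O(1)$, $R_k^* = S_k + O(\delta)$ and
	\[
		R_k R_k^* = S_k^* P_k S_k + O(\eta) = S_k^* S_k - \big( (\Id - P_k) S_k \big)^* (\Id - P_k) S_k + O(\eta) = \Id + O(\eta),
	\]
	where we used $\delta^2 \leq \eta$. So $R_k R_k^*$ is invertible, and $R_k$ is onto. The operator $R_k^* (R_k R_k^*)^{-1}$ is a right inverse of $R_k$. Its image is $(\ker R_k)^\perp$, which is the orthogonal complement of $H_{k+1}$ in $H_k$. It therefore gives the extension of least norm:
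	\[
		E_k = R_k^* (R_k R_k^*)^{-1}, \qquad E_k^* E_k = (R_k R_k^*)^{-1}.
	\]
	This proves (\ref{eq_resc}). Moreover, $P_k - P_{k+1} = E_k R_k = S_k S_k^* + O(\delta)$. For $l > k$, Theorem \ref{thm_three}.a) then gives
	\[
		(\Id - P_{k+1}) S_l = (\Id - P_k) S_l + S_k (S_k^* S_l) + O(\delta) = O(\delta),
	\]
	which is (\ref{eq_ind}) for $k + 1$.
\end{proof}

\begin{proof}[Proof of (\ref{eq_main}) and (\ref{eq_better})]
	We have $\ext_{k,p} - \ext^0_{k,p} = (E_k - S_k) B^Y_{k,p}$. By (\ref{eq_dict}), the unscaled norm of this operator lies between $C^{-1} c_{k,p} \| E_k - S_k \|$ and $C c_{k,p} \| E_k - S_k \|$. So both bounds follow from (\ref{eq_resc}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_isom}]
	The images of $E_0, \ldots, E_k$ are orthogonal to each other and to $H_{k+1}$. So the squared quotient norm is $\sum_l \| E_l g_l \|^2_{L^2(X)}$. Under (\ref{eq_riem}), we have $\eta = 1/p$ and $\kappa_N|_Y = 1$, and the result follows from (\ref{eq_resc}) and (\ref{eq_dict}).
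\end{proof}

\subsection{The norm and the role of the second fundamental form}\label{sect_peak}

Fix $y_0 \in Y$. Let $W \in \comp^m$ be geodesic coordinates at $y_0$ for the metric $p g^{TY}$. We trivialize $TY$, $N$, $L$ and $F$ near $y_0$ by orthonormal frames which are parallel along the geodesics from $y_0$. We take these coordinates and frames to be rescalings of ones independent of $p$. Let $v$ be a unit section of $L^p \otimes F_k$ whose coefficients in these frames are constant and independent of $p$. For a small fixed $r > 0$, put
\[
	\sigma_p := \rho(\eps |W| / r) \, e^{-\frac{\pi}{2} |W|^2} v.
\]
This is the Gaussian extension of $v(y_0)$ from the submanifold $\{ y_0 \}$ of $Y$, with $F_k$ in place of $F$ and with jets of order $0$. Theorem \ref{thm_three}.b), applied to these data, provides \textit{peak sections} $g_p \in G_k$ with
\begin{equation}\label{eq_peak}
	\int_Y |g_p - \sigma_p|^2 dy \to 0.
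\end{equation}
If $m = 0$, we simply take $g_p = \sigma_p$. Note that $\int_Y |\sigma_p|^2 dy$ tends to a positive limit.

\begin{proof}[Proof of (\ref{eq_norm})]
	By Theorem \ref{thm_three}.a) and (\ref{eq_dict}), uniformly in $g \in G_k$,
	\[
		\| \ext^0_{k,p} g \|^2_{L^2(X)} = (1 + O(\eps)) \, c_{k,p}^2 \, \big\| \kappa_N^{\frac12} g \big\|^2_{L^2(Y)}.
	\]
	Hence $\limsup c_{k,p}^{-2} \| \ext^0_{k,p} \|^2 \leq \sup_Y \kappa_N$. By (\ref{eq_peak}), the measures $|g_p|^2 dv_Y$, normalized to have mass one, converge weakly to the Dirac mass at $y_0$. Since $\kappa_N$ is bounded and continuous, taking $g = g_p$ gives $\liminf c_{k,p}^{-2} \| \ext^0_{k,p} \|^2 \geq \kappa_N(y_0)$. The point $y_0$ is arbitrary, so (\ref{eq_norm}) follows.
\end{proof}

\begin{proof}[Proof of (\ref{eq_sharp})]
	Choose $y_0$ with $A(y_0) \neq 0$. By (\ref{eq_dict}), it suffices to rule out that $\eps^{-1} \| E_k - S_k \| \to 0$ along a subsequence.

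	The frame of $N$ gives coordinates $(W, Z) \in \comp^m \times \comp^{n-m}$ on $U$ near $y_0$. They are obtained by dilating a fixed chart by $\sqrt{p}$. In the fixed chart, the connection forms are smooth and vanish at the origin. Consequently, as $p \to \infty$, the coefficients of the metric, of the measures and of all the connections, including that of $L^p$, converge smoothly on compact sets. On $Y$, the limit connection on $L^p \otimes F_k$ is $d - \pi \imun \scal{JW}{dW}$. Likewise, $\eps^{-1} A_Z$ converges to the operator $a_Z$ defined by $A(y_0)$ in the unscaled frames. It is linear in $Z$, independent of $W$, and not identically zero.

	Choose a vector $V$ of type $(0,1)$, tangent to $Y$ and constant in our frames, such that $Z \mapsto a_Z V$ is not identically zero. We view $V$ as a vector field on $U$ near $y_0$, by the identification of Section \ref{sect_conn}. By (\ref{eq_peak}), we have in $L^2_{\rm loc}$
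	\[
		\hat{g}_p \to \phi := \frac{1}{k!} \, v \cdot Z^{\otimes k} \, e^{-\frac{\pi}{2} (|W|^2 + |Z|^2)}.
	\]
	We divide (\ref{eq_dbar}) by $\eps$ and pass to the limit in the sense of distributions. The error is $O(\eps)$ in $L^2$, so
	\begin{equation}\label{eq_limit}
		\eps^{-1} \nabla_V S_k g_p \to - \big( \partial_{a_Z V} - \pi \imun \scal{JW}{a_Z V} \big) \phi = 2\pi \scal{W}{a_Z V} \, \phi.
	\end{equation}
	The last equality holds because $a_Z V$ is tangent to $Y$ and of type $(1,0)$, by (\ref{eq_anti}). The limit is a Gaussian times a product of two nonzero polynomials, so it is not zero.

	Suppose now that $\eps^{-1} \| E_k - S_k \| \to 0$ along a subsequence. Then $u_p := \eps^{-1} (S_k - E_k) g_p$ tends to $0$ in $L^2$ along it, so $\nabla_V u_p \to 0$ as distributions. But $E_k g_p$ is holomorphic, so $\nabla_V u_p = \eps^{-1} \nabla_V S_k g_p$. This contradicts (\ref{eq_limit}) and completes the proof of Theorem \ref{thm_main}.
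\end{proof}

\end{document}
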